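\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\MF}{\mathrm{MF}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Large Deviations for Random Littlewood Polynomials]{Large Deviations for the $L^p$ Norms and the Merit Factor of Random Littlewood Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
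We study the probability that a polynomial with $n$ independent random signs as coefficients has an atypically large $L^p$ norm, for $p>2$. We find its logarithmic asymptotics on every scale between the central limit theorem and the largest possible value. Small deviations have a Gaussian cost. At an explicit threshold there is a first-order transition, after which the decay is stretched exponential and is governed by the best constant in a Nikolskii inequality. Moderate deviations below the mean remain Gaussian throughout. As an application we obtain tail asymptotics for Golay's merit factor. For example, for fixed $f<1$, the proportion of binary sequences of length $n$ with merit factor at most $f$ is $\exp(-(0.6032\ldots+o(1))\sqrt{n(1/f-1)})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_0,\dots,X_{n-1})$ be a vector of independent uniform signs. Write $e(u):=e^{2\pi iu}$, and for $x\in\C^n$ set
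\[
P_x(\theta):=\frac1{\sqrt n}\sum_{j=0}^{n-1}x_je(j\theta),\qquad\text{so that}\qquad n\int_0^1|P_x|^2\,d\theta=|x|^2 .
\]
Thus $P_X$ is a random Littlewood polynomial on the unit circle, normalized in $L^2$. For a fixed $p>2$ we consider
\[
Z_n:=\int_0^1|P_X(\theta)|^p\,d\theta .
\]
One always has $1\le Z_n\le n^{p/2-1}$. Borwein and Lockhart \cite{BL} proved that $Z_n$ and $\E Z_n$ converge to $\Gamma(1+p/2)$, and the fluctuations are now known to be Gaussian of order $n^{-1/2}$ \cite{KR2,CFZ}. To our knowledge, the decay rate of the tails of $Z_n$ has not been determined for any $p>2$. We determine it here.

The size of these norms has been studied since Littlewood \cite{Lit}. The case $p=4$ has received particular attention, because $1/(Z_n-1)$ is then Golay's merit factor \cite{Gol}, a standard measure of how small the autocorrelations of a binary sequence are. The tails of $Z_n$ count the sequences with a given merit factor; see Section \ref{ex1}.

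The form of the answer can be guessed. At $n$ equally spaced points, the values of $|P_X|^p$ resemble independent variables with tail $\exp(-y^{2/p})$. Sums of such variables deviate either collectively, at a Gaussian cost, or through one large term. This goes back to Nagaev \cite{Nag}; see \cite{BKLP} for the transition between the two regimes. The analogy gives the right powers of $n$, but not the right constants. The values of $P_X$ are dependent and non-Gaussian, their mean square is fixed, and a high peak of $P_X$ has a shape that must be optimized.

Section \ref{clt} recalls what is known about typical fluctuations, and Section \ref{main} states our three theorems. The principal one, Theorem \ref{T1}, is proved in Section \ref{pf1}, and the other two in Section \ref{pf2}. Section \ref{examples} contains the applications.

\section{The Central Limit Regime}\label{clt}

Let $\sinc u:=\sin(\pi u)/(\pi u)$ and
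\begin{equation}\label{sigma}
\sigma_p^2:=2\,\Gamma(1+p/2)^2\sum_{k\ge2}\binom{p/2}{k}^2\int_\R(\sinc u)^{2k}\,du\in(0,\infty).
\end{equation}
In particular $\sigma_4^2=16/3$. For $p=4$, the mean $\E Z_n=2-1/n$ is classical \cite{NB}, and Jedwab \cite{Jed} gave an exact formula for the variance. Katz and Ramirez \cite{KR1,KR2} studied all central moments and showed that the standardized moments converge to those of the normal law. For general $p$, Chen, Fang and Zhang \cite{CFZ} recently proved a functional limit theorem, which includes the statements
\[
\E Z_n=\Gamma(1+p/2)+O(1/n),\qquad \sqrt n\,(Z_n-\E Z_n)\Rightarrow N(0,\sigma_p^2).
\]

\begin{rem}
The map $x\mapsto\|P_x\|_p$ is convex and $n^{-1/p}$-Lipschitz. Talagrand's inequality \cite{Tal} therefore bounds the probability that $Z_n^{1/p}$ is at distance $u$ from its median by $4\exp(-cn^{2/p}u^2)$. This bound is trivial for $n^{-1/2}\ll u\ll n^{-1/p}$, and it does not identify the rate for larger $u$. Cram\'er-type theorems for Rademacher functionals, such as \cite{BER}, concern only deviations with a Gaussian cost.
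\end{rem}

The proofs of our theorems do not use the results of this section.

\section{Main Results}\label{main}

Write $\hat f(\xi):=\int f(s)e(\xi s)\,ds$, and define the Nikolskii constant
\begin{equation}\label{Kp}
K_p:=\sup\bigl\{\|\hat f\|_{L^p(\R)}:\ f\colon[0,1]\to\R,\ \|f\|_2=1\bigr\}\in(0,1].
\end{equation}
For $t>0$ let
\begin{equation}\label{rate}
\mathcal I_n(t):=\min_{0\le s\le t}\left\{\frac{n(t-s)^2}{2\sigma_p^2}+\frac{(ns)^{2/p}}{2K_p^2}\right\}.
\end{equation}

\begin{thm}[Upper Tail]\label{T1}
Let $p>2$, and let $t_n>0$ satisfy $\sqrt n\,t_n\to\infty$ and $n^{1-p/2}t_n\to0$. Then
\[
\lim_{n\to\infty}\frac1{\mathcal I_n(t_n)}\log\PP(Z_n\ge\E Z_n+t_n)=-1 .
\]
\end{thm}

\begin{rem}\label{transition}
The two terms in \eqref{rate} are comparable when $t=\tau n^{-(p-2)/(2p-2)}$, and then $\mathcal I_n(t)$ is of order $n^{1/(p-1)}$. The choice $s=0$ is optimal exactly when $2\tau\le y+(\sigma_p/K_p)^2y^{2/p-1}$ for all $y>0$, that is, when
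\[
\tau\le\tau_p:=\frac{p-1}{p-2}\left(\frac{(p-2)\sigma_p^2}{pK_p^2}\right)^{p/(2p-2)} .
\]
At $\tau_p$ the minimizer jumps from $0$ to $\frac{p-2}{p-1}t$, so the transition is of first order. The second term in \eqref{rate} is the cost of giving the signs a small bias proportional to $f(j/n)$, with $f$ nearly extremal in \eqref{Kp}. This bias creates one peak of width of order $1/n$ at $\theta=0$.
\end{rem}

No such transition occurs in moderate deviations below the mean.

\begin{thm}[Lower Tail]\label{T2}
Let $p>2$, $\sqrt n\,t_n\to\infty$ and $t_n\to0$. Then
\[
\lim_{n\to\infty}\frac1{nt_n^2}\log\PP(Z_n\le\E Z_n-t_n)=-\frac1{2\sigma_p^2}.
\]
\end{thm}

The upper deviations not covered by Theorem \ref{T1} are those of the maximal order $n^{p/2-1}$. Let $h(u):=\frac{1+u}2\log(1+u)+\frac{1-u}2\log(1-u)$ and $\Z_\ell:=\Z/\ell\Z$. For $\ell\ge1$ and measurable $m\colon[0,1]\times\Z_\ell\to[-1,1]$, put
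\begin{gather*}
\hat m(\xi,k):=\frac1\ell\sum_{q\in\Z_\ell}\int_0^1m(s,q)\,e(\xi s+kq/\ell)\,ds,\\
\Phi(m):=\sum_{k\in\Z_\ell}\int_\R|\hat m(\xi,k)|^p\,d\xi,\qquad
S(m):=\frac1\ell\sum_{q\in\Z_\ell}\int_0^1h(m(s,q))\,ds .
\end{gather*}
Let $J_p(y)$ be the infimum of $S(m)$ over all $\ell$ and $m$ with $\Phi(m)\ge y$. This is a non-decreasing function, with one-sided limits $J_p(y\pm)$.

\begin{thm}[Deviations of Maximal Order]\label{T3}
Let $p>2$ and $y>0$. All limit points of $\frac1n\log\PP(Z_n\ge yn^{p/2-1})$ lie in $[-J_p(y+),-J_p(y-)]$. If $p$ is an even integer, then the infimum may be restricted to $\ell=1$ and $m\ge0$. In that case $J_p$ is finite and continuous on $(0,y_p)$ and infinite on $(y_p,\infty)$, where $y_p:=\int_\R(\sinc u)^p\,du$.
\end{thm}

\begin{rem}
When $p$ is not an even integer, Theorem \ref{T3} gives the limit for all but countably many $y$; we do not know whether $J_p$ can jump in its effective domain. We also do not treat lower deviations of constant order, the range that contains the problem of maximizing the merit factor.
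\end{rem}

\section{Proof of Theorem \ref{T1}}\label{pf1}

For $\phi\colon\C\to\R$ define
\[
F_\phi(x):=n\int_0^1\phi(P_x(\theta))\,d\theta,\qquad x\in\R^n .
\]
We will split $|z|^p$ into a bounded part, a remainder, and a part that sees only very high peaks. The bounded part produces the first term in \eqref{rate}, the peaks produce the second, and the remainder is negligible. Truncating at the height of a single large term and applying the exponential Chebyshev inequality to the rest is the usual method for independent stretched exponential summands; see \cite{Nag}, and \cite{GRR14} for weighted sums. The work here lies in doing without independence.

Throughout, $C$ and $c$ are positive constants that do not depend on $n$, and $G$ is a standard complex Gaussian variable, so that $\E|G|^2=1$.

\subsection{Properties of Functions on the Cube}

For $F\colon\{\pm1\}^n\to\R$, let $D_jF(x)$ be half the difference between the values of $F$ at $x_j=1$ and at $x_j=-1$. It does not depend on $x_j$. We extend $D_jF$ multilinearly to $[-1,1]^n$, and write $DF:=(D_jF)_j$ and $D^2F:=(D_iD_jF)_{i,j}$. These are the gradient and the Hessian of the multilinear extension of $F$. Expanding in monomials gives the covariance identity
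\begin{equation}\label{cov}
\Cov(F,g)=\E\langle b(X),Dg(X)\rangle,\qquad b(x):=\int_0^1DF(\rho x)\,d\rho .
\end{equation}

We use three standard inequalities. If $dQ/d\PP$ is proportional to $e^H$, then the relative entropy satisfies
\begin{equation}\label{lsi}
\Ent(Q|\PP)\le\tfrac12\E_Q|DH|^2 .
\end{equation}
This is the tensorized form of $u\tanh u-\log\cosh u\le u^2/2$. Bobkov and G\"otze \cite[Theorem 2.1]{BG} showed that \eqref{lsi} implies, for every $f$,
\begin{equation}\label{bg}
\E e^{f-\E f}\le\E e^{|Df|^2}.
\end{equation}
Finally, by Marton's inequality \cite{Mar}, for any $Q$ there is a coupling of $X$ with $Y\sim Q$ such that
\begin{equation}\label{marton}
\E|X-Y|^2\le4\sqrt{n\Ent(Q|\PP)/2}.
\end{equation}

Call a sequence $F=F_n$ \emph{regular} if $F(-x)=F(x)$ and $\|D^2F(x)\|_{\rm op}\le C$ for all $x\in\{\pm1\}^n$. By convexity the same bound then holds on $[-1,1]^n$, so $DF$ is odd and $C$-Lipschitz. Moreover $\E D_jF=0$ and $|DD_jF|\le C$, so \eqref{bg} applies to $\pm D_jF$. Hence, for regular $F$,
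\begin{equation}\label{reg}
|DF|\le C\sqrt n,\qquad\max_j\E(D_jF)^4\le C .
\end{equation}

The next proposition shows that a regular function is asymptotically Gaussian and independent of all linear forms, at every speed $o(n)$. Differentiating a Laplace transform through a covariance identity is familiar from Stein's method \cite{CFS,BER}. We combine it with \eqref{marton}.

\begin{prop}[Joint Laplace Transform]\label{laplace}
Let $F$ be regular with $\Var(F)/n\to\sigma^2$, and let $v=v_n>0$ satisfy $v=o(n)$. For each $A>0$, uniformly over $|\lambda|\le A\sqrt{v/n}$ and $a\in\R^n$ with $|a|\le A\sqrt v$,
\[
\log\E e^{\lambda(F-\E F)+\langle a,X\rangle}=\tfrac12\sigma^2\lambda^2n+\sum_j\log\cosh a_j+o(v).
\]
\end{prop}

\begin{proof}
Assume $\E F=0$. Let $H:=\lambda F+\langle a,\cdot\rangle$, and let $Q$ have density proportional to $e^H$. The $\lambda$-derivative of the left-hand side is $\E_QF$. The claim is exact at $\lambda=0$, so it suffices to show that, uniformly,
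\begin{equation}\label{deriv}
\E_QF=\lambda\Var F+o(\sqrt{nv}).
\end{equation}
We have $D_je^H=\tanh(D_jH)\,\E[e^H\mid X_i,\ i\ne j]$, and neither $b_j$ nor $D_jH$ depends on $x_j$. Thus \eqref{cov} gives
\[
\E_QF=\E_Q\Xi,\qquad\Xi:=\sum_jb_j\tanh(\lambda D_jF+a_j).
\]
Like $DF$, the vector field $b$ is odd, $C$-Lipschitz and bounded by $C\sqrt n$. Since $|DH|=O(\sqrt v)$, the function $\Xi$ is $O(\sqrt v)$-Lipschitz. Also $\Ent(Q|\PP)=O(v)$ by \eqref{lsi}, so \eqref{marton} gives a coupling with $\E|X-Y|=o(\sqrt n)$. Therefore $\E_Q\Xi=\E\Xi+o(\sqrt{nv})$.

To evaluate $\E\Xi$, use $|\tanh(u+a_j)-\tanh a_j-u|\le|u|(|u|+|a_j|)$. We have $\E b=0$ and $\E\langle b,DF\rangle=\Var F$. By Jensen's inequality $\E b_j^2\le\E(D_jF)^2$. With \eqref{reg} we get
\[
|\E\Xi-\lambda\Var F|\le C\bigl(\lambda^2n+|\lambda|\sqrt n\,|a|\bigr)=O(v)=o(\sqrt{nv}),
\]
which proves \eqref{deriv}.
\end{proof}

\subsection{The Bounded Part}

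Let $\mathcal L_k$ be the Laguerre polynomials, which are orthonormal for the law of $|G|^2$. For a radial function $\phi$ set
\[
c_k:=\E\bigl[\phi(G)\mathcal L_k(|G|^2)\bigr],\qquad\sigma^2(\phi):=2\sum_{k\ge2}c_k^2\int_\R(\sinc u)^{2k}\,du .
\]
The form $\sigma^2(\cdot)$ is continuous for the norm $(\E\phi(G)^2)^{1/2}$. For $\phi(z)=|z|^p$ one has $c_k=(-1)^k\binom{p/2}k\Gamma(1+p/2)$, which gives \eqref{sigma}.

\begin{lem}[Smooth Test Functions]\label{bounded}
If $\phi\in C_c^\infty(\C)$ is radial, then $F_\phi$ is regular and $\Var(F_\phi)/n\to\sigma^2(\phi)$.
\end{lem}

\begin{proof}
Clearly $F:=F_\phi$ is even. Let $\partial_j$ denote the partial derivatives of $F$ as a smooth function on $\R^n$. Viewing $\phi^{(k)}(z)$ as a real $k$-linear form on $\C$, we have
\begin{equation}\label{partials}
\partial_{j_1}\cdots\partial_{j_k}F(x)=n^{1-k/2}\int_0^1\phi^{(k)}(P_x(\theta))[e(j_1\theta),\dots,e(j_k\theta)]\,d\theta .
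\end{equation}
This is $O(n^{1-k/2})$, and by Bessel's inequality the sum of its squares over $j_k$ is $O(n^{2-k})$. By Parseval's identity the matrix $(\partial_i\partial_jF)$ has bounded operator norm. For $i\ne j$, the quantity $D_iD_jF$ is the average of $\partial_i\partial_jF$ over $(x_i,x_j)\in[-1,1]^2$. So at every vertex $x$,
\[
D_iD_jF=\partial_i\partial_jF-x_i\partial_i^2\partial_jF-x_j\partial_j^2\partial_iF+O(1/n).
\]
The last three terms form matrices of bounded Hilbert--Schmidt norm. The diagonal of $D^2F$ vanishes and $\partial_j^2F=O(1)$. Hence $F$ is regular.

In the same way $D_jF=\partial_jF-x_j\partial_j^2F+O(n^{-1/2})$. Splitting $\phi''$ into its trace and its traceless part gives
\[
\partial_j^2F=\frac12\int_0^1\Delta\phi(P_x)\,d\theta+\re\int_0^1\phi_*(P_x)\,e(2j\theta)\,d\theta
\]
with $\phi_*$ bounded. The squares of the last term have a bounded sum over $j$. At $x=X$ the first term converges in $L^2$ to $b_0:=\frac12\E\Delta\phi(G)=-2c_1$, by the central limit theorem at almost every pair of points. Regard $\nabla\phi$ as complex-valued, and put
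\[
g(z):=\nabla\phi(z)-b_0z,\qquad g_j(x):=\sqrt n\int_0^1g(P_x(\theta))\,e(-j\theta)\,d\theta,\quad j\in\Z .
\]
The $g_j$ are real, since $g(P_x(-\theta))=\overline{g(P_x(\theta))}$. For $0\le j<n$ we have $g_j=\partial_jF-b_0x_j$. Therefore
\begin{equation}\label{gj}
\E\sum_{j=0}^{n-1}(D_jF-g_j)^2=o(n).
\end{equation}

Fix $\rho\in(0,1)$. Let $X^\rho$ be a copy of $X$ such that the pairs $(X_j,X^\rho_j)$ are independent and have correlation $\rho$. Let $r(u):=\int_0^1e(us)\,ds$, so that $|r|=|\sinc|$. By Parseval's identity and the central limit theorem for $\theta\notin\frac12\Z$,
\begin{equation}\label{fourier}
\frac1n\sum_{j\in\Z}\E[g_j(X^\rho)g_j(X)]\,e(ju/n)=\E\int_0^1g\bigl(P_{X^\rho}(\theta+u/n)\bigr)\overline{g(P_X(\theta))}\,d\theta\to\E\,g(G')\overline{g(G)}
\end{equation}
boundedly in $u\in\R$. Here $(G',G)$ is a circular Gaussian pair with unit variances and correlation $\varrho:=\E G'\overline G=\rho\,r(u)$.

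Mehler's formula reads $\E\phi(G')\phi(G)=\sum_kc_k^2|\varrho|^{2k}$. Differentiating it in real $\varrho$ by Gaussian integration by parts, and then rotating $G'$, we find
\[
\E\nabla\phi(G')\overline{\nabla\phi(G)}=4\sum_{k\ge1}kc_k^2\varrho|\varrho|^{2k-2}.
\]
Since $\E\nabla\phi(G)\overline G=b_0$, replacing $\nabla\phi$ by $g$ subtracts $b_0^2\varrho$, which is the term $k=1$. So the limit in \eqref{fourier} is the integrable function $\Psi_\rho(u):=4\sum_{k\ge2}kc_k^2\rho^{2k-1}r(u)|r(u)|^{2k-2}$.

Let $0\le\zeta\le1$ be smooth with compact support in $(0,1)$. Integrating \eqref{fourier} against $\overline{\hat\zeta(u)}$ and using \eqref{gj} gives
\[
\frac1n\sum_j\zeta(j/n)\,\E[D_jF(X^\rho)D_jF(X)]\to\int_\R\overline{\hat\zeta(u)}\,\Psi_\rho(u)\,du .
\]
The expectations on the left are uniformly bounded by \eqref{reg}. We may thus let $\zeta\to\mathbf 1_{[0,1]}$ in $L^1$, so that $\hat\zeta\to r$ uniformly, and obtain
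\[
\frac1n\E\langle DF(\rho X),DF(X)\rangle\to4\sum_{k\ge2}kc_k^2\rho^{2k-1}\int_\R|r(u)|^{2k}\,du .
\]
Integrating over $\rho$ and using \eqref{cov} completes the proof.
\end{proof}

\subsection{Truncation}\label{trunc}

Fix a smooth non-increasing function $\kappa$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $4\le L\le M$ write $|z|^p=\phi(z)+\psi(z)+\omega(z)$, where
\[
\phi(z):=|z|^p\bigl(\kappa(|z|/L)-\kappa(L|z|)\bigr),\qquad\omega(z):=|z|^p\bigl(1-\kappa(|z|/M)\bigr).
\]
The level $L$ will be fixed, while $M$ tends to infinity with $n$. Lemma \ref{bounded} applies to $\phi$, and $\sigma_L^2:=\sigma^2(\phi)\to\sigma_p^2$ as $L\to\infty$. With $t=t_n$, define
\[
U:=\frac{F_\phi-\E F_\phi}{nt},\qquad V:=\frac{F_\psi-\E F_\psi}{nt},\qquad W:=\frac{F_\omega}{nt}\ge0 .
\]
Since $\omega(z)\le M^{-p}|z|^{2p}$, Khintchine's inequality gives the second statement in
\begin{equation}\label{split}
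\frac{Z_n-\E Z_n}t=U+V+W-\E W,\qquad\E W\le\frac C{M^pt}.
\end{equation}
The following estimate is proved in Section \ref{rem}.

\begin{prop}[The Remainder]\label{remainder}
There are a constant $c>0$ and numbers $\eps_L\to0$ as $L\to\infty$, depending only on $p$ and $\kappa$, such that for $n\ge4$ and $|\lambda|M^{p-2}\le c$,
\[
\log\E e^{\lambda(F_\psi-\E F_\psi)}\le\eps_L\lambda^2n .
\]
\end{prop}

Suppose that a speed $v$ and a constant $\delta>0$ satisfy
\begin{equation}\label{scales}
v\le nt^2,\qquad M^{p-2}v\le\delta^{p-2}nt .
\end{equation}
Given $\eps,A>0$, apply Chebyshev's inequality with $\lambda=\pm2Av/(\eps nt)$. Then $|\lambda|M^{p-2}\le2A\delta^{p-2}/\eps$ and $\lambda^2n\le(2A/\eps)^2v$. So if $L$ is large and $\delta$ is small, in terms of $\eps$ and $A$,
\begin{equation}\label{Vsmall}
\PP(|V|\ge\eps)\le2e^{-Av}.
\end{equation}

For Theorem \ref{T1} we take
\[
w:=(nt)^{2/p},\qquad v:=\min(nt^2,w),\qquad M:=\delta\sqrt w .
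\]
The assumptions on $t$ give $v\to\infty$, $w=o(n)$, and $w\ge n^{1/p}$ for large $n$. Condition \eqref{scales} holds, and $\E W\le C\delta^{-p}/(nt^2)\to0$. Passing to a subsequence, we may assume that $nt^2/v\to\gamma_1$ and $w/v\to\gamma_2$ in $[1,\infty]$, where $\min(\gamma_1,\gamma_2)=1$. With the convention $\infty\cdot0=0$, let
\[
I(\alpha,\beta):=\frac{\gamma_1\alpha^2}{2\sigma_p^2}+\frac{\gamma_2\beta^{2/p}}{2K_p^2},\qquad
I^*:=\min_{\alpha,\beta\ge0,\ \alpha+\beta=1}I(\alpha,\beta)\in(0,\infty).
\]
Then $\mathcal I_n(t)/v\to I^*$. It remains to prove that $v^{-1}\log\PP(Z_n\ge\E Z_n+t)\to-I^*$.

\subsection{The Lower Bound}

\begin{lem}[Creating a Peak]\label{create}
For $0<\eps<K_p$ there are $R<\infty$ and unit vectors $a_n\in\R^n$ with $\|a_n\|_\infty=O(n^{-1/2})$ such that, for large $n$ and all $x\in\R^n$,
\[
\Bigl(n\int_{-R/n}^{R/n}|P_x|^p\,d\theta\Bigr)^{1/p}\ge(K_p-\eps)\langle a_n,x\rangle .
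\]
\end{lem}

\begin{proof}
Choose a real $f$ on $[0,1]$ with $\|f\|_2=1$, and choose $R$, such that $\|\hat f\|_{L^p[-R,R]}>K_p-\eps$. Let $g$ be the unit vector of $L^{p/(p-1)}[-R,R]$ for which $\int\bar g\hat f$ equals this norm. The continuous function $q(s):=\re\int\overline{g(\xi)}e(\xi s)\,d\xi$ satisfies $\int_0^1fq>K_p-\eps$. Hence the vector $a:=(n^{-1/2}q(j/n))_j$ has $|a|>K_p-\eps$ for large $n$. Moreover $\langle a,x\rangle=\re\int\overline{g(\xi)}P_x(\xi/n)\,d\xi$. Apply H\"older's inequality and set $a_n:=a/|a|$.
\end{proof}

Let $(\alpha,\beta)$ attain $I^*$. Fix a small $\eps>0$, take $R$ and $a_n$ from Lemma \ref{create}, and put
\[
y_1:=(1+3\eps)\alpha\sqrt{\gamma_1},\qquad y_2:=\frac{((1+3\eps)\beta)^{1/p}\sqrt{\gamma_2}}{K_p-\eps}.
\]
Both numbers are finite. Choose $L$ and $\delta$ so that \eqref{Vsmall} holds with $A=I^*+1$, and so that $2R(2\delta)^p\le\eps$. Consider the event
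\[
E_n:=\bigl\{F_\phi-\E F_\phi>y_1\sqrt{nv},\ \langle a_n,X\rangle>y_2\sqrt v\bigr\}.
\]
Since $v\|a_n\|_\infty^2\to0$, Proposition \ref{laplace} and the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} give
\begin{equation}\label{GE}
\liminf_{n\to\infty}\frac1v\log\PP(E_n)\ge-\frac{y_1^2}{2\sigma_L^2}-\frac{y_2^2}2 .
\end{equation}
On $E_n$ we have $U\ge(1+3\eps)\alpha-o(1)$. Since $\omega\ge0$, $\omega(z)\ge|z|^p-(2M)^p$ and $M^p=\delta^pnt$, Lemma \ref{create} also gives
\[
W\ge(1+3\eps)\beta-2R(2\delta)^p-o(1).
\]
By \eqref{split}, it follows that $Z_n\ge\E Z_n+t$ on $E_n\cap\{|V|<\eps\}$ for large $n$. The right-hand side of \eqref{GE} tends to $-I^*$ as $L\to\infty$ and $\eps\downarrow0$, so the event in \eqref{Vsmall} is negligible in comparison with $E_n$. This proves
\[
\liminf_{n\to\infty}\frac1v\log\PP(Z_n\ge\E Z_n+t)\ge-I^* .
\]

\subsection{The Upper Bound}

We first transfer \eqref{Kp} to polynomials.

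\begin{lem}[Nikolskii Inequality]\label{nik}
Uniformly over $y\in\R^n$, we have $\bigl(n\int_0^1|P_y|^p\,d\theta\bigr)^{1/p}\le(K_p+o(1))|y|$.
\end{lem}

\begin{proof}
Let $|y|=1$ and $T:=\sqrt nP_y$, so that $\int_0^1|T|^2=1$. Given $\eps>0$, choose $\Lambda$ so that the Fej\'er kernel $k(\theta):=\Lambda(\sinc\Lambda\theta)^2$ has mass at least $1-\eps$ on $[-\eps,\eps]$. For $0<s<1/2$ let $u_0:=k*\mathbf 1_{[-s,s]}$ and $u_1:=k*\mathbf 1_{[s,1-s]}$.

The functions $u_0$ and $u_1(\cdot+1/2)$ are Fourier transforms of real functions supported in $[-\Lambda,\Lambda]$, and both $T$ and $T(\cdot+1/2)$ have real coefficients. Hence $Tu_0$ and $(Tu_1)(\cdot+1/2)$ are Fourier transforms of real functions supported in $[-\Lambda,n+\Lambda]$. Rescaling \eqref{Kp} gives
\[
\|Tu_i\|_{L^p(\R)}^p\le K_p^p(n+2\Lambda)^{p/2-1}\|Tu_i\|_{L^2(\R)}^p,\qquad i=0,1 .
\]
The integer translates of $u_0$ and $u_1$ are non-negative and sum to $1$, so $\|Tu_0\|_2^2+\|Tu_1\|_2^2\le1$. Therefore
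\[
\int_0^1|T(\theta)|^p\sum_{l\in\Z}(u_0^p+u_1^p)(\theta+l)\,d\theta\le K_p^p(n+2\Lambda)^{p/2-1}.
\]
The sum over $l$ is at least $(1-\eps)^p$ unless $\theta$ is within $\eps$ of $\pm s+\Z$. For fixed $\theta$ and uniformly distributed $s$, this exception has probability at most $4\eps$. Averaging over $s$ gives $(1-4\eps)(1-\eps)^p\int_0^1|T|^p\le K_p^p(n+2\Lambda)^{p/2-1}$. Since $n\int_0^1|P_y|^p=n^{1-p/2}\int_0^1|T|^p$, the lemma follows.
\end{proof}

Next, an energy increment argument shows that high peaks are detected by a small family of linear forms.

\begin{lem}[Detecting Peaks]\label{detect}
Fix $\beta,\delta>0$ and $\eps\in(0,1)$. For large $n$ there is a deterministic set $\mathcal N$ of at most $n^C$ unit vectors such that
\[
W\ge\beta\quad\text{implies}\quad\max_{a\in\mathcal N}\langle a,X\rangle\ge(1-\eps)\beta^{1/p}\sqrt w/K_p .
\]
\end{lem}

\begin{proof}
Let $\Theta$ be the set of multiples of $n^{-2}$ in $[0,1)$. The vectors $\mathsf c_\theta:=n^{-1/2}(\cos2\pi j\theta)_j$ and $\mathsf s_\theta:=n^{-1/2}(\sin2\pi j\theta)_j$ have norm at most $1$, and $P_x(\theta)=\langle\mathsf c_\theta,x\rangle+i\langle\mathsf s_\theta,x\rangle$ for real $x$. Put $\eta:=\eps\delta/8$.

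Start with the subspace $\mathcal V=\{0\}$, and let $y$ always denote the orthogonal projection of $X$ onto $\mathcal V$. Stop if $|y|\ge\beta^{1/p}\sqrt w/K_p$, or if $|P_{X-y}|\le\eta\sqrt w$ on $\Theta$. Otherwise pick $\theta\in\Theta$ with $|P_{X-y}(\theta)|>\eta\sqrt w$ and add $\mathsf c_\theta$ and $\mathsf s_\theta$ to $\mathcal V$. This increases $|y|^2$ by at least $\eta^2w/2$. The process therefore stops after at most $k:=\lceil2\beta^{2/p}/(\eta K_p)^2\rceil$ steps.

Suppose that it stops for the second reason. Since $|P_{X-y}'|\le2\pi n^{3/2}$, we have $|P_{X-y}|\le2\eta\sqrt w$ everywhere, for large $n$. On the set where $|P_X|\ge M=\delta\sqrt w$, this gives $|P_y|\ge(1-\eps/4)|P_X|$. If $W\ge\beta$, then $n\int_0^1|P_y|^p\ge(1-\eps/4)^p\beta w^{p/2}$. By Lemma \ref{nik}, in both cases
\[
|y|\ge(1-\eps/2)\beta^{1/p}\sqrt w/K_p .
\]
There are at most $(n^2+1)^k$ possible subspaces $\mathcal V$, each of dimension at most $2k$. Let $\mathcal N$ be the union of $\eps/2$-nets of bounded size in their unit spheres. Some $a\in\mathcal N\cap\mathcal V$ then has $\langle a,X\rangle=\langle a,y\rangle\ge(1-\eps/2)|y|$.
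\end{proof}

Let $I_L$ be the function $I$ with $\sigma_p$ replaced by $\sigma_L$, and let $U_+:=\max(U,0)$. We claim that for all $\alpha,\beta\ge0$,
\begin{equation}\label{joint}
\limsup_{n\to\infty}\frac1v\log\PP(U_+\ge\alpha,\ W\ge\beta)\le-I_L(\alpha,\beta).
\end{equation}
Proposition \ref{laplace}, the bound $\log\cosh u\le u^2/2$ and Chebyshev's inequality give, for fixed $y_1,y_2\ge0$ and uniformly over unit vectors $a$,
\begin{equation}\label{cheb}
\PP\bigl(F_\phi-\E F_\phi\ge y_1\sqrt{nv},\ \langle a,X\rangle\ge y_2\sqrt v\bigr)\le\exp\Bigl\{-v\Bigl(\frac{y_1^2}{2\sigma_L^2}+\frac{y_2^2}2-o(1)\Bigr)\Bigr\}.
\end{equation}
A constraint with $y_i=0$ may be omitted from this event. If $\beta=0$, or if $\alpha>0$ and $\gamma_1=\infty$, then \eqref{joint} follows from \eqref{cheb} with $y_2=0$. If $\beta>0$ and $\gamma_2=\infty$, then Lemma \ref{detect} and Hoeffding's inequality give $\PP(W\ge\beta)\le n^Ce^{-cw}$. This suffices, because $w\ge n^{1/p}$ and $w/v\to\infty$. In the remaining case $\beta>0$ and $\gamma_2<\infty$, so $n^C=e^{o(v)}$. We then sum \eqref{cheb} over the set $\mathcal N$ of Lemma \ref{detect}, and let the parameter $\eps$ of that lemma tend to zero. This proves \eqref{joint}.

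Now let $\eps=1/N$ with an integer $N>4$, and choose $L$ and $\delta$ so that \eqref{Vsmall} holds with $A=I^*$. If $Z_n\ge\E Z_n+t$ and $|V|<\eps$, then $U_++W\ge1-2\eps$ by \eqref{split}. Hence $U_+\ge i\eps$ and $W\ge j\eps$ for some integers $i,j\ge0$ with $i+j=N-4$. Since $I_L(s\alpha,s\beta)\ge s^2I_L(\alpha,\beta)$ for $0<s\le1$, the bounds \eqref{Vsmall} and \eqref{joint} yield
\[
\limsup_{n\to\infty}\frac1v\log\PP(Z_n\ge\E Z_n+t)\le-\min\Bigl\{I^*,\ (1-4\eps)^2\min_{\alpha+\beta=1}I_L(\alpha,\beta)\Bigr\}.
\]
Letting $L\to\infty$ and then $\eps\downarrow0$ gives the upper bound $-I^*$. Theorem \ref{T1} is thus reduced to Proposition \ref{remainder}.

\subsection{The Remainder}\label{rem}

\begin{proof}[Proof of Proposition \ref{remainder}]
Here all constants depend only on $p$ and $\kappa$. The function $\psi$ is $C^2$ and is supported in $\{|z|\le2/L\}\cup\{L\le|z|\le2M\}$. It satisfies $|\nabla\psi|\le C|z|^{p-1}$ and $\|\psi''\|\le C|z|^{p-2}$. Moving $x_j$ within $[-1,1]$ changes $P_x$ by at most $2/\sqrt n\le1$. So \eqref{partials} and Bessel's inequality give
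\begin{align*}
|DF_\psi(x)|^2&\le2n\int_0^1\Bigl(|\nabla\psi(P_x)|^2+\sup_{|z-P_x|\le1}\|\psi''(z)\|^2\Bigr)d\theta\\
&\le CnL^{4-2p}+Cn\int_0^1|P_x|^{2p-2}\mathbf 1_{\{L-1\le|P_x|\le2M+1\}}\,d\theta .
\end{align*}
Introduce the convex non-decreasing function
\[
\chi(y):=\int_0^yu\min(u,M)^{2p-4}\mathbf 1_{\{u\ge L/2\}}\,du .
\]
Integrating over $[2y/3,y]$ shows that $\chi(y)\ge cy^{2p-2}$ for $L-1\le y\le2M+1$. Hence \eqref{bg} gives, with $\eta:=C\lambda^2$,
\begin{equation}\label{step}
\log\E e^{\lambda(F_\psi-\E F_\psi)}\le\eta nL^{4-2p}+\log\E\exp\Bigl(\eta n\int_0^1\chi(|P_X|)\,d\theta\Bigr).
\end{equation}

Two applications of Jensen's inequality reduce the last term to independent variables. Let $\mathbf G=(G_j)$ consist of $n$ independent copies of $G$, and realize $X_j$ as the sign of $\re G_j$. Then $X=\sqrt\pi\,\E[\mathbf G\mid X]$. The exponential in \eqref{step} is a convex function of the coefficient vector, so its expectation can only increase when $X$ is replaced by $\sqrt\pi\,\mathbf G$. Next, $n\int_0^1f=\int_0^1\sum_{k=0}^{n-1}f((k+s)/n)\,ds$ for any integrable $f$. For each $s$, the $n$ values $P_{\mathbf G}((k+s)/n)$ are independent copies of $G$. Jensen's inequality in $s$ therefore bounds the last term of \eqref{step} by
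\[
n\log\E e^{\eta\chi(\sqrt\pi|G|)} .
\]
We have $\chi(y)\le M^{2p-4}y^2/2$ and $\chi(y)\le y^{2p-2}\mathbf 1_{\{y\ge L/2\}}$. If $|\lambda|M^{p-2}$ is small enough that $\pi\eta M^{2p-4}\le1$, then $e^u\le1+ue^u$ gives
\[
\log\E e^{\eta\chi(\sqrt\pi|G|)}\le\eta\,\E\Bigl[(\sqrt\pi|G|)^{2p-2}e^{|G|^2/2}\mathbf 1_{\{\sqrt\pi|G|\ge L/2\}}\Bigr].
\]
The last expectation is finite, does not depend on $M$, and tends to zero as $L\to\infty$. This proves the proposition, and with it Theorem \ref{T1}.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{pf2}

\subsection{The Lower Tail}

We use Section \ref{trunc} with $v:=nt^2=o(n)$ and $M:=\delta t^{-1/(p-2)}\to\infty$. Then \eqref{scales} holds and $M^pt\to\infty$, so $\E W\to0$. Fix a small $\eps>0$, and choose $L$ and $\delta$ so that \eqref{Vsmall} holds with $A=1/\sigma_p^2$.

Since $W\ge0$, the event $\{Z_n\le\E Z_n-t\}$ is contained in $\{U\le-1+2\eps\}\cup\{|V|\ge\eps\}$ for large $n$. By Proposition \ref{laplace}, the first of these events has probability at most $\exp\{-v(1-2\eps)^2/(2\sigma_L^2)+o(v)\}$. Letting $L\to\infty$ and $\eps\downarrow0$ proves the upper bound in Theorem \ref{T2}.

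For the lower bound, let $\lambda:=-(1+4\eps)t/\sigma_L^2$, and let $Q$ have density proportional to $e^{\lambda F_\phi}$. Proposition \ref{laplace} gives, for each real $\mu$,
\[
v^{-1}\log\E_Qe^{\mu vU}\to-(1+4\eps)\mu+\sigma_L^2\mu^2/2 .
\]
Thus $U\to-(1+4\eps)$ in $Q$-probability.

We must also rule out peaks under $Q$. We use the following result of Anari, Jain, Koehler, Pham and Vuong \cite{AJKPV}. There are absolute constants $c_0,C_0>0$ such that, if $\beta_H:=\max_x\|D^2H(x)\|_{\rm op}\le c_0$, then the Glauber dynamics of the measure proportional to $e^H$ on $\{\pm1\}^n$ has spectral gap at least $1/((1+C_0\beta_H)n)$. Since $F_\phi$ is regular and $\lambda\to0$, this implies $\Var_Qf\le2\E_Q|Df|^2$ for all $f$, once $n$ is large.

Let $f=\langle a,\cdot\rangle$ with $|a|\le1$. Then $\E_Qf=0$, because $F_\phi$ is even. Applying the variance bound to $f^k$ gives
\[
\E_Qf^{2k}\le(\E_Qf^k)^2+2k^2\,\E_Q(|f|+2)^{2k-2}.
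\]
By induction on $k$, every moment of $f$ is bounded uniformly in $a$ and $n$. Hence $\E_Q|P_X(\theta)|^{2p}\le C$ and $\E_QW\le C/(M^pt)\to0$.

The event $E_n:=\{|U+1+4\eps|<\eps,\ W<\eps\}$ therefore has $Q$-probability tending to one. On $E_n$ we have
\[
\frac{d\PP}{dQ}=\exp\Bigl\{-\lambda ntU+\tfrac12\sigma_L^2\lambda^2n+o(v)\Bigr\}\ge\exp\Bigl\{-\frac{(1+4\eps)(1+6\eps)}{2\sigma_L^2}\,v-o(v)\Bigr\},
\]
so $\PP(E_n)$ satisfies the same lower bound. By \eqref{split}, $Z_n\le\E Z_n-t$ on $E_n\cap\{|V|<\eps\}$. For small $\eps$ and large $L$, the event in \eqref{Vsmall} is negligible in comparison with $E_n$. Letting $L\to\infty$ and $\eps\downarrow0$ proves Theorem \ref{T2}. \qed

\subsection{Deviations of Maximal Order}

The rate $J_p$ is of the mean-field type familiar from \cite{CD}; we derive it directly. Put $T:=P_X/\sqrt n$. Then $n\int_0^1|T|^2=1$ and
\[
Y_n:=n^{1-p/2}Z_n=n\int_0^1|T|^p\,d\theta .
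\]

\emph{Lower bound.} Note that $J_p(y+)=\inf\{S(m):\Phi(m)>y\}$. Let $\Phi(m)>y$. For fixed $\ell$, both $\Phi$ and $S$ are continuous in $L^2$, so we may assume that $m$ is continuous and $\sup|m|<1$. Let $Q$ be the product measure under which $X_j$ has mean $m(j/n,\,j\bmod\ell)$. For each $(\xi,k)$, the bounded variables $T(k/\ell+\xi/n)$ converge to $\hat m(\xi,k)$ in $Q$-probability. Integrating over $|\xi|\le R$ with $R$ large, and summing over $k$, shows that $Q(Y_n>y)\to1$. Also $\frac1n\log(dQ/d\PP)\to S(m)$ in $Q$-probability. Hence $\PP(Y_n>y)\ge e^{-nS(m)-o(n)}$.

\emph{Upper bound.} Fix a small $\delta>0$ and an integer $N$, and put $\eta:=\delta^2/(8\pi N)$. Write $\|\cdot\|$ for the distance to $\Z$. Let $B:=\{\theta:|T(\theta)|\ge\delta\}$, and take a maximal $1/n$-separated subset $\{\theta_i\}$ of $B$. The large sieve inequality \cite{Mon} gives $\sum_i|T(\theta_i)|^2\le2$, so this subset has at most $2/\delta^2$ points. By Dirichlet's theorem there is $\ell\le\ell_0(\delta,N)$ with $\|\ell\theta_i\|\le\eta$ for all $i$. For large $n$, it follows that $\|\ell\theta\|\le2\eta$ for all $\theta\in B$.

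Cut $\{0,\dots,n-1\}$ into consecutive blocks of length $N\ell$, leaving fewer than $N\ell$ indices over. For a block starting at $j_0$ and for $s\in[j_0/n,(j_0+N\ell)/n)$, let $m(s,q)$ be the average of the $N$ signs $X_j$ in the block with $j\equiv q\pmod\ell$. Set $m=0$ for the remaining $s$. Each $\theta\in B$ can be written as $k/\ell+\xi/n$ with $|\xi|\le2\eta n/\ell$, and then, for large $n$,
\[
|\hat m(\xi,k)-T(\theta)|\le\frac{2\pi|\xi|N\ell}n+\frac{N\ell}n\le\delta^2\le\delta|T(\theta)| .
\]
Since $n\int_{B^c}|T|^p\le\delta^{p-2}$, the event $Y_n\ge y$ implies
\[
\Phi(m)\ge(1-\delta)^p\,n\int_B|T|^p\,d\theta\ge(1-\delta)^p(y-\delta^{p-2})=:y_\delta .
\]
There are at most $\ell_0(N+1)^{n/N}$ possible pairs $(\ell,m)$. An average of $N$ signs equals $u$ with probability at most $e^{-Nh(u)}$, so each pair occurs with probability at most $e^{-nS(m)}$. Therefore
\[
\limsup_{n\to\infty}\frac1n\log\PP(Y_n\ge y)\le\frac{\log(N+1)}N-J_p(y_\delta).
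\]
Now let $N\to\infty$ and $\delta\downarrow0$.

\emph{Even exponents.} Let $p=2d$. By Plancherel's theorem, $\Phi(m)$ is the squared $L^2$ norm of the $d$-fold convolution $m^{*d}$ on $\R\times\Z_\ell$, where $\Z_\ell$ carries the uniform probability measure. Let $f(s):=\|m(s,\cdot)\|_{L^2(\Z_\ell)}\in[0,1]$. The inequalities of Minkowski and Young give $\|m^{*d}(s,\cdot)\|_2\le f^{*d}(s)$, so $\Phi(m)\le\Phi(f)$. Also $S(f)\le S(m)$, because $h(u)=\sum_{i\ge1}u^{2i}/(2i(2i-1))$ is a convex function of $u^2$. So it suffices to consider $\ell=1$ and $0\le f\le1$. The largest value of $\Phi$ is then $\Phi(1)=y_p$.

Finally, let $0<y<y_p$ and $\eps,\eta\in(0,1)$. Choose $0\le f\le1$ with $\Phi(f)\ge y-\eta$ and $S(f)\le J_p(y-)+\eta$, and put $f_\eps:=f+\eps(1-f)$. Expanding the convolution into non-negative terms gives $\Phi(f_\eps)\ge\Phi(f)+\eps^p\Phi(1-f)$. If $\Phi(f)\le y$, then $\Phi(1-f)\ge(y_p^{1/p}-y^{1/p})^p$ by the triangle inequality. In all cases $\Phi(f_\eps)>y$ once $\eta$ is small in terms of $\eps$. By convexity $S(f_\eps)\le S(f)+\eps\log2$. Hence $J_p(y+)\le J_p(y-)$, which completes the proof of Theorem \ref{T3}. \qed

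\section{Examples}\label{examples}

\subsection{Example 1: The Merit Factor}\label{ex1}

The aperiodic autocorrelations and the merit factor of $X$ are
\[
C_k:=\sum_{j=0}^{n-1-k}X_jX_{j+k},\qquad\MF_n:=\frac{n^2}{2\sum_{k=1}^{n-1}C_k^2}.
\]
For $p=4$, Parseval's identity gives $Z_n=1+1/\MF_n$. The constant $K_4^4=\sup\|f*f\|_2^2$, with $f$ as in \eqref{Kp}, was computed by Garsia, Rodemich and Rumsey \cite{GRR69} and equals $0.686981\ldots$. Its square root also governs the top eigenvalue of a random Toeplitz matrix, as shown by Sen and Vir\'ag \cite{SV}. Thus $1/(2K_4^2)=0.6032\ldots$ and $\tau_4=\frac32\bigl(8/(3K_4^2)\bigr)^{2/3}=3.269\ldots$.

\begin{cor}[Tails of the Merit Factor]
As $n\to\infty$,
\[
-\log\PP\Bigl(\frac1{\MF_n}\ge1+t_n\Bigr)\sim
\begin{cases}
\frac3{32}\,nt_n^2&\text{if }n^{-1/2}\ll t_n\le\tau_4n^{-1/3},\\[2pt]
n^{1/3}\min\limits_{0\le s\le\tau}\Bigl\{\frac3{32}(\tau-s)^2+\frac{\sqrt s}{2K_4^2}\Bigr\}&\text{if }t_n=\tau n^{-1/3},\ \tau>0,\\[6pt]
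\sqrt{nt_n}/(2K_4^2)&\text{if }n^{-1/3}\ll t_n\ll n,\\[2pt]
nJ_4(y)&\text{if }t_n=yn,\ 0<y<2/3 .
\end{cases}
\]
Moreover, $-\log\PP(\MF_n\ge1+t_n)\sim\frac3{32}nt_n^2$ if $n^{-1/2}\ll t_n\ll1$.
\end{cor}

\begin{proof}
We have $\E[1/\MF_n]=1-1/n$, $\sigma_4^2=16/3$ and $y_4=2/3$. None of the rates is affected when $t_n$ is multiplied by $1+o(1)$. The first three cases follow from Theorem \ref{T1} and Remark \ref{transition}. The fourth follows from Theorem \ref{T3}; note that $J_4(y)>0$, because $h(u)\ge u^2/2$ and $\Phi(f)\le\|f\|_2^4$. The last statement follows from Theorem \ref{T2}.
\end{proof}

\begin{rem}
Golay's heuristic \cite{Gol} treats the $C_k$ as independent. Under that assumption, a merit factor at most $f$, for fixed $f<1$, would be exponentially unlikely in $n$. The true probability is exponentially small only in $\sqrt n$, since one spectral peak shifts almost all the $C_k$ at once.
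\end{rem}

\subsection{Example 2: Fixed Deviations of the Norm}

\begin{cor}[Large Deviations for the $L^p$ Norm]
For $p>2$ and $u>\Gamma(1+p/2)^{1/p}$,
\[
\lim_{n\to\infty}\frac1{n^{2/p}}\log\PP\bigl(\|P_X\|_p\ge u\bigr)=-\frac{\bigl(u^p-\Gamma(1+p/2)\bigr)^{2/p}}{2K_p^2}.
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{T1} with $t_n:=u^p-\E Z_n$, which converges to $u^p-\Gamma(1+p/2)>0$ by \cite{BL}. Since $n^{2/p}=o(n)$, the minimizer in \eqref{rate} is $t_n-o(1)$, and $\mathcal I_n(t_n)\sim(nt_n)^{2/p}/(2K_p^2)$.
\end{proof}

\end{document}
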